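\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Lam}{\widehat{\Lambda}}

\title{Plethystic inverses in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs of plethystic inverses in which both members have a closed form. Every such pair comes from a chain of algebraic relations, linear series in the power sums, and applications of Thrall's identity for the Lie representations. The shortest chain is essentially unique. This is the plethystic counterpart of Ritt's theorem on elementary functions and their inverses. The main tool is an analogue of Schanuel's conjecture, which we prove for arbitrary series of symmetric functions. As an application we decide which periodic rational combinations of the Lie characteristics can be inverted in closed form.
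\end{abstract}

\maketitle

\section{Introduction}

Let $Lie_n$ be the Frobenius characteristic of the action of $S_n$ on the multilinear part of the free Lie algebra, and put $Lie=\sum_{n\ge1}Lie_n$ and $H=\sum_{n\ge0}h_n$. Thrall's theorem \cite{T} says that $H[Lie]=(1-p_1)^{-1}$. Several explicit plethystic inversions are related to it; see \cite{Cad, CHR, Su2, Su3}. For instance, Stanley conjectured and Sundaram \cite{Su1} proved that the inverse of $Lie_{odd}=\sum Lie_{2n+1}$ is $\sum e_{2n+1}/\sum e_{2n}$. In this paper we describe all identities of this kind.

Let $\Lam=\CC[[p_1,p_2,\dots]]$, and let $\Lam_+$ consist of the series with constant term zero. We call $g$ \emph{$p$-algebraic} over a set $S$ of series if $p_1[g],p_2[g],\dots$ are algebraically dependent over the field $\CC(p_k[f]:k\ge1,\ f\in S)$. We call $f_1,\dots,f_n$ \emph{$p$-independent} if all the $p_k[f_i]$ are algebraically independent. A \emph{linear series} is any series $\sum_{k\ge1}a_kp_k$ with $a_k\in\CC$.

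\begin{defn}\label{Elem}
A series $y$ is \emph{elementary over} $x$ if there is a sequence $x=w_0,w_1,\dots,w_n=y$ in $\Lam_+$ such that, for each $i\ge1$, one of the following holds:
\begin{enumerate}
\item $w_i$ is $p$-algebraic over $w_0,\dots,w_{i-1}$;
\item $w_i=\exp(w_j)-1$ or $w_i=\log(1+w_j)$ for some $j<i$;
\item $A[w_i]=B[w_j]$ for some $j<i$ and nonzero linear series $A,B$.
\end{enumerate}
A series is \emph{elementary} if it is elementary over $p_1$.
\end{defn}

This notion of closed form is deliberately wide. It includes $H-1$ and $Lie$, their parts with degrees in an arithmetic progression, and every series in $\Lam_+$ obtained from these by rational operations and plethysm.

For nonzero $f,g\in\Lam_+$, write $f\approx g$ if each is $p$-algebraic over the other. Say that $f$ and $g$ are \emph{linked}, and write $f\sim g$, if there are nonzero linear series $A,B$ with
\[A[f^*]=B[g^*],\qquad\text{where } f^*\in\{f,\,Lie[f]\},\quad g^*\in\{g,\,Lie[g]\}.\]

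\begin{thm}\label{Main}
Let $f\in\Lam_+$ have a plethystic inverse $f^{\langle-1\rangle}$. Then $f$ and $f^{\langle-1\rangle}$ are both elementary if and only if, for some $n\ge0$, there is a chain
\begin{equation}\label{Chain}
p_1\approx g_0\sim f_1\approx g_1\sim f_2\approx\cdots\approx g_{n-1}\sim f_n\approx f.
\end{equation}
If $n$ is as small as possible, then $p_1,f_1,\dots,f_n$ are $p$-independent, and each $f_i$ is determined by $f$ up to $\approx$.
\end{thm}

For $n=0$ the chain reads $p_1\approx f$. The Stanley--Sundaram identity has $n=1$, the link being
\[(2p_1-p_2)[Lie_{odd}]=Lie\left[\frac{2p_1}{1+p_1}\right].\]

To prove Theorem~\ref{Main} one must exclude accidental identities between closed forms. This is done by the following result, and by its more general form, Theorem~\ref{GenSchanuel}. The series in it are arbitrary.

\begin{thm}\label{Schanuel}
Let $f_1,\dots,f_n\in\Lam_+$, $n\ge 1$, and suppose that the series $p_k[f_i]$, for $k\ge1$ and $1\le i\le n$, are linearly independent over $\QQ$. Then some $n+1$ of the series
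\[f_1,\dots,f_n,\ H[f_1],\dots,H[f_n]\]
are $p$-independent.
\end{thm}

As an application we have

\begin{thm}\label{Periodic}
Let $w$ be a rational-valued function on the positive integers, of period $m$, with $w(1)=1$. Then $\sum_{n\ge1}w(n)Lie_n$ has an elementary plethystic inverse if and only if
\[w(un)=w(u)w(n)\quad\text{for all $n$ and all $u$ prime to $m$.}\]
\end{thm}

Thus every real Dirichlet character gives an inversion formula. The two main theorems of \cite{Su1} correspond to the two characters modulo $4$.

The model for Theorem~\ref{Main} is a theorem of Ritt \cite{Ritt}, later treated algebraically by Risch \cite{Risch}: a function of one variable which is elementary together with its inverse is a composite of algebraic functions, exponentials and logarithms. The model for Theorem~\ref{Schanuel} is Ax's theorem \cite{Ax}. We adapt Ax's use of differential forms and Lie derivatives, and the comparison of transcendence degree with the number of relations that is standard in that subject; see \cite{Kirby}. The additional difficulty here is that $H[f]$ involves infinitely many of the $p_k[f]$, so that the relevant differential forms are infinite sums. Our results cannot be read off from the one-variable theory by passing to dimensions, as Corollary~\ref{Twist} shows.

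\section{Preliminary results}

Our notation for symmetric functions is that of \cite{M} and \cite{St}. Complex scalars are fixed by plethysm. Let $\Psi=\sum_{k\ge1}p_k/k$. Its plethystic inverse is $\Psi^{-1}=\sum_{k\ge1}\mu(k)p_k/k$, and
\begin{equation}\label{HLie}
H=\exp\Psi,\qquad \sum_{n\ge1}t^nLie_n=-\sum_{k\ge1}\frac{\mu(k)}{k}\log(1-t^kp_k).
\end{equation}
In particular $Lie[f]=-\Psi^{-1}[\log(1-f)]$. So in the definition of a link we may replace $Lie[f]$ by $\log(1-f)$, and likewise for $g$.

Let $\Gamma$ be the multiplicative group of positive rationals, with its usual order. Introduce variables $p_\gamma$ for $\gamma\in\Gamma$, and let $F$ be the union over $N\ge1$ of the fraction fields of the rings $\CC[[p_{1/N},p_{2/N},\dots]]$. The group $\Gamma$ acts on $F$ by the automorphisms $\psi_\gamma:p_\delta\mapsto p_{\gamma\delta}$. For $f\in\Lam$ we have $\psi_kf=p_k[f]$.

Let $F((\Gamma))$ be the set of formal sums $\sum a_\gamma\psi_\gamma$ with $a_\gamma\in F$ and well-ordered support, multiplied according to the rule $\psi_\gamma\cdot a=\psi_\gamma(a)\,\psi_\gamma$. By the Mal'cev--Neumann theorem \cite[(14.21)]{Lam} this is a division ring.

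The finite sums form a subring $F[\Gamma]$. It is a union of iterated skew Laurent polynomial rings over $F$, and hence is a left and right Ore domain \cite{GW}. We denote its division ring of fractions by $F(\Gamma)\subset F((\Gamma))$, and use the same notation with other fields of coefficients.

We identify the linear series $\sum a_kp_k$ with $\sum a_k\psi_k$, so that plethysm of linear series becomes multiplication. Let $\DD$ be the field of fractions of the ring of linear series. We then have commutative fields
\[\QQ(\Gamma)\subset\CC(\Gamma)\subset\DD\subset\CC((\Gamma)).\]

Define the \emph{gradient} of $a\in F$ to be
\[\nabla a=\sum_{\gamma}\frac{\partial a}{\partial p_\gamma}\,\psi_\gamma\in F((\Gamma)).\]
A similar device appears in the plethystic chain rule of \cite{DFO}.

\begin{prop}\label{Grad}
The map $\nabla$ is a derivation of $F$ into the left $F$-space $F((\Gamma))$. For $a\in F$, $f\in\Lam_+$ and a linear series $A$, we have
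\begin{enumerate}
\item $\nabla(\psi_\gamma a)=\psi_\gamma\cdot\nabla a$ and $\nabla(A[f])=A\cdot\nabla f$;
\item $\nabla\log(1-f)=(1-f)^{-1}\nabla(1-f)$;
\item $\nabla a=0$ if and only if $a\in\CC$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts (1) and (2) are the chain rule. For Part (3), let $a=u/v$ be a quotient of nonzero series with $\nabla a=0$. The lowest homogeneous components $u_0,v_0$ are polynomials, and all partial derivatives of $u_0/v_0$ vanish. Hence $u_0=cv_0$ with $c\in\CC$. If $u-cv$ were nonzero, the same argument would show that its lowest component has the degree of $v_0$, which is impossible.
\end{proof}

Let $\Omega$ be the module of K\"ahler differentials of $F$ over $\CC$. It is a left $F[\Gamma]$-module, with $\psi_\gamma(a\,db)=\psi_\gamma(a)\,d(\psi_\gamma b)$. Put
\[V=F(\Gamma)\otimes_{F[\Gamma]}\Omega\ \subset\ \widehat V=F((\Gamma))\otimes_{F[\Gamma]}\Omega .\]
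The kernel of $\Omega\to V$ is the torsion submodule. By Proposition~\ref{Grad}, $da\mapsto\nabla a$ extends to an $F((\Gamma))$-linear map $\nabla:\widehat V\to F((\Gamma))$.

The definition of $p$-algebraic dependence makes sense in $F$; it is the usual notion of difference algebra \cite{Levin}. In characteristic zero, algebraic dependence is equivalent to linear dependence of differentials. Hence $g$ is $p$-algebraic over $S\subset F$ if and only if $r\,dg\in F[\Gamma]\,dS$ for some nonzero $r\in F[\Gamma]$. This says that $dg\in F(\Gamma)\,dS$ in $V$.

The set $\cl(S)$ of all such $g$ is therefore a $\Gamma$-stable subfield of $F$, containing every element which is $p$-algebraic over it. We call a field $K$ of this form \emph{closed}. Its \emph{rank} is
\[\rk K=\dim_{F(\Gamma)}F(\Gamma)\,dK.\]
The rank of $\cl(S)$ is the largest size of a $p$-independent subset of $S$. For nonzero $f,g\in\Lam_+$ we have $f\approx g$ if and only if $\cl(f)=\cl(g)$.

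By Part (3) of Proposition~\ref{Grad}, $\cl(\emptyset)=\CC$. Looking at terms of lowest degree, we deduce that $h\mapsto h[g]$ is injective for every nonzero $g\in\Lam_+$. This ring homomorphism commutes with linear series, $\exp$ and $\log$. Consequently
\begin{equation}\label{Transport}
h\text{ elementary}\ \Longrightarrow\ h[g]\text{ elementary over }g,
\end{equation}
and the converse holds when $g$ has a plethystic inverse.

Recall that a derivation $\partial$ of $F$ over a subfield $K$ defines a linear functional $\omega\mapsto\langle\partial,\omega\rangle$ on $\Omega_{F/K}$. It also defines a \emph{Lie derivative} $L_\partial(a\,db)=\partial a\,db+a\,d(\partial b)$. A direct calculation gives
\begin{equation}\label{Cartan}
L_\partial\,\omega=d\langle\partial,\omega\rangle\qquad\text{for }\omega=dg\text{ or }\omega=du/u.
\end{equation}
We need the following result of Ax and Rosenlicht.

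\begin{lem}[{\cite[Proposition 4]{Ros}}]\label{Rosenlicht}
Let $K\subset F$ be fields of characteristic zero. Let $g\in F$ and $u_1,\dots,u_n\in F^\times$, and let $c_1,\dots,c_n\in K$ be linearly independent over $\QQ$. If $dg+\sum c_i\,du_i/u_i=0$ in $\Omega_{F/K}$, then $g$ and all the $u_i$ are algebraic over $K$.
\end{lem}

Its plethystic version is as follows.

\begin{lem}\label{PlethRos}
Let $K\subset F$ be closed, and let $\omega=dg+\sum c_i\,du_i/u_i$, where the $c_i\in\CC$ are linearly independent over $\QQ$. If the image of $\omega$ in $V$ lies in $F(\Gamma)\,dK$, then $g$ and all the $u_i$ lie in $K$.
\end{lem}

\begin{proof}
By hypothesis there is a nontrivial relation $\sum a_\gamma\psi_\gamma\omega=0$ in $\Omega_{F/K}=\Omega/F\,dK$. Choose one with as few terms as possible and with one coefficient equal to $1$.

Let $\partial$ be any derivation of $F$ over $K$ with $\langle\partial,\psi_\gamma\omega\rangle=0$ for all $\gamma$. By \eqref{Cartan}, $L_\partial$ kills each $\psi_\gamma\omega$. Applying it to our relation gives the shorter relation $\sum(\partial a_\gamma)\psi_\gamma\omega=0$, so every $\partial a_\gamma$ is zero. As this holds for all such $\partial$, each $da_\gamma$ lies in the subspace $F[\Gamma]\omega$ of $\Omega_{F/K}$. Hence $da_\gamma\in F(\Gamma)\,dK$ in $V$, and so $a_\gamma\in K$. Thus $\omega$ is killed in $\Omega_{F/K}$ by a nonzero element of $K[\Gamma]$.

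By Lemma~\ref{Rosenlicht}, the $K[\Gamma]$-linear map
\[F/K\ \oplus\ \bigl(K\otimes_\ZZ F^\times/K^\times\bigr)\longrightarrow\Omega_{F/K},\qquad (g,\ c\otimes u)\mapsto dg+c\,du/u,\]
is injective. We claim that its source is torsion-free. Since $K$ is closed, $F/K$ is torsion-free over $K[\Gamma]$ and $F^\times/K^\times$ is torsion-free over $\ZZ[\Gamma]$. Each finitely generated submodule of $F^\times/K^\times$ therefore embeds in a free $\ZZ[\Gamma]$-module, and its tensor product with $K$ embeds in a free $K[\Gamma]$-module. This proves the claim.

It follows that $g\in K$ and $\sum c_i\otimes u_i=0$. The independence of the $c_i$ now gives $u_i\in K$.
\end{proof}

\begin{defn}\label{Pure}
For a closed field $K$, define subsets of $V$ by
\begin{align*}
P^+(K)&=\text{the $\CC(\Gamma)$-span of }\{dg: g\in K\cap\Lam_+\},\\
P^\times(K)&=\text{the $\QQ(\Gamma)$-span of }\{du/u: u\in K\cap(1+\Lam_+)\}.
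\end{align*}
Let $M(K)\subset\widehat V$ be the $\DD$-span of $P^+(K)\cup P^\times(K)$, and let
\[Z(K)=\{\eta\in M(K):\nabla\eta=0\}.\]
We omit $K$ when $K=F$. The elements of $P^+$ and $P^\times$ are the \emph{pure forms}, of \emph{additive} and \emph{multiplicative type} respectively. The \emph{scalars} of these types are $\CC(\Gamma)$ and $\QQ(\Gamma)$.
\end{defn}

After clearing denominators, we see that a nonzero pure form is a scalar multiple of
\[dg\qquad\text{or}\qquad d(1-g)/(1-g)\]
for some nonzero $g\in\Lam_+$. We then say that it \emph{belongs to} $g$. By Lemma~\ref{PlethRos} it lies in $F(\Gamma)\,dK$ if and only if $g\in K$. By Proposition~\ref{Grad},
\begin{equation}\label{NoPure}
\text{the space $Z$ contains no nonzero pure form.}
\end{equation}

\begin{prop}\label{Structure}
For every closed field $K$, the natural map
\[\Bigl(\CC((\Gamma))\otimes_{\CC(\Gamma)}\frac{P^+}{P^+(K)}\Bigr)\oplus
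\Bigl(\CC((\Gamma))\otimes_{\QQ(\Gamma)}\frac{P^\times}{P^\times(K)}\Bigr)
\longrightarrow \frac{\widehat V}{F((\Gamma))\,dK}\]
is injective.
\end{prop}

\begin{proof}
Multiplication by a suitable nonzero element of $\CC[\Gamma]$ brings any element of $P^+\oplus(\CC(\Gamma)\otimes_{\QQ(\Gamma)}P^\times)$ to the form $(dg,\sum c_i\otimes du_i/u_i)$, with $g\in\Lam_+$, $u_i\in1+\Lam_+$, and $c_i\in\CC$ independent over $\QQ$. So Lemma~\ref{PlethRos} proves the assertion with $\CC(\Gamma)$ in place of $\CC((\Gamma))$ and with target $V/F(\Gamma)\,dK$.

To extend scalars, it suffices to show that elements $C_j\in\CC((\Gamma))$ which are independent over $\CC(\Gamma)$ are right linearly independent over $F(\Gamma)$. Suppose $\sum C_jr_j=0$. Clearing denominators on the right, we may write $r_j=\sum_\gamma\psi_\gamma\cdot a_{j\gamma}$, a finite sum with $a_{j\gamma}\in F$. The series $C_j\psi_\gamma=\sum_\delta c_{j\gamma}(\delta)\psi_\delta$ are independent over $\CC$. Comparing coefficients gives $\sum_{j,\gamma}c_{j\gamma}(\delta)a_{j\gamma}=0$ for every $\delta$. This linear system has complex coefficients and no nonzero complex solution, so all the $a_{j\gamma}$ vanish.
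\end{proof}

A \emph{pure basis} is the union of a $\CC(\Gamma)$-basis of $P^+$ and a $\QQ(\Gamma)$-basis of $P^\times$.

\begin{cor}\label{Bases}
Let $K$ and $L$ be closed fields.
\begin{enumerate}
\item A pure basis is a $\DD$-basis of $M$, and is linearly independent over $\CC((\Gamma))$.
\item A form is pure of a given type if and only if its expansion in a pure basis uses only basis elements and scalars of that type.
\item $M(K)=M\cap F((\Gamma))\,dK$. In particular, a pure form belonging to $g$ lies in $M(K)$ if and only if $g\in K$.
\item Some pure basis contains bases of both $M(K)$ and $M(L)$. Moreover $M(K)\cap M(L)=M(K\cap L)$.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (1) and (2) follow from Proposition~\ref{Structure} for the field $\CC$, and Part (3) follows from the general case. For Part (4), recall that any two subspaces of a vector space are spanned by subsets of a common basis. Apply this in $P^+$ and in $P^\times$. The intersection $M(K)\cap M(L)$ is then spanned by pure forms, and these lie in $M(K\cap L)$ by Part (3).
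\end{proof}

\section{Proof of Theorem~\ref{Schanuel}}

The essential step is to extend the Lie derivative to the infinite sums which occur in $\widehat V$.

\begin{prop}\label{AxLemma}
Elements of $Z$ which are linearly independent over $\DD$ are linearly independent over $F((\Gamma))$.
\end{prop}

\begin{proof}
Fix $\epsilon\in\Gamma$ and let $\partial=\partial/\partial p_\epsilon$. For $A=\sum a_\gamma\psi_\gamma\in F((\Gamma))$ and $\omega\in\Omega$, put $A'=\sum(\partial a_\gamma)\psi_\gamma$ and
\begin{equation}\label{DefT}
T(A\otimes\omega)=A'\otimes\omega+1\otimes\sum_\gamma a_\gamma L_\partial(\psi_\gamma\omega).
\end{equation}
The last sum is finite. Indeed, suppose $b\in F$ involves only the variables $p_{k/N}$. Then $\partial(\psi_\gamma b)\ne0$ forces $\gamma=N\epsilon/k$ for some $k\ge1$. These numbers form a decreasing sequence, so only finitely many of them lie in the well-ordered support of $A$.

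The expression \eqref{DefT} is additive in $A$ and in $\omega$, and takes the same value on $A\psi_\delta\otimes\omega$ and $A\otimes\psi_\delta\omega$. For $b\in F$ we have $(Ab)'=A'b+\sum a_\gamma\,\partial(\psi_\gamma b)\,\psi_\gamma$, where the sum is again finite. Hence $T(Ab\otimes\omega)$ and $T(A\otimes b\omega)$ both equal
\[A'\otimes b\omega+1\otimes\sum_\gamma a_\gamma\bigl(\partial(\psi_\gamma b)\,\psi_\gamma\omega+\psi_\gamma(b)\,L_\partial(\psi_\gamma\omega)\bigr).\]
Thus $T$ is a well-defined additive map $\widehat V\to\widehat V$.

We claim that
\begin{equation}\label{Teta}
T(A\eta)=A'\eta\qquad\text{for all }\eta\in Z.
\end{equation}
Write $\eta=\sum_jC_j\otimes\omega_j$, where $C_j=\sum_\delta c_{j\delta}\psi_\delta\in\DD$ and each $\omega_j$ has the form $dg$ or $du/u$. Since the $c_{j\delta}$ are constants, $(AC_j)'=A'C_j$. So \eqref{Cartan} and \eqref{DefT} give
\[T(A\eta)=A'\eta+1\otimes\sum_\gamma a_\gamma\; d\Bigl(\sum_{j,\delta}c_{j\delta}\,\langle\partial,\psi_{\gamma\delta}\,\omega_j\rangle\Bigr).\]
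Only finitely many triples $(\gamma,j,\delta)$ contribute, because an element of $\Gamma$ has only finitely many factorisations with factors in two given well-ordered sets. The inner sum is the coefficient of $\psi_\epsilon$ in $\psi_\gamma\cdot\nabla\eta=0$. This proves \eqref{Teta}.

Now suppose the proposition fails, and take a shortest relation
\[\eta_1+A_2\eta_2+\dots+A_s\eta_s=0\]
among $\DD$-independent elements of $Z$. Applying $T$ gives $\sum_{i\ge2}A_i'\eta_i=0$, so every $A_i'$ is zero. Since $\epsilon$ was arbitrary, Part (3) of Proposition~\ref{Grad} shows that $A_i\in\CC((\Gamma))$. But by Part (1) of Corollary~\ref{Bases}, $\DD$-independent elements of $M$ remain independent over $\CC((\Gamma))$. This is a contradiction.
\end{proof}

\begin{cor}\label{Bound}
If $K\ne\CC$ is a closed field of finite rank, then
\[\dim_\DD Z(K)\le\rk K-1.\]
\end{cor}

\begin{proof}
The space $F((\Gamma))\,dK$ has dimension $\rk K$. The functional $\nabla$ is nonzero on it and vanishes on $Z(K)$. Now apply Proposition~\ref{AxLemma}.
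\end{proof}

\begin{thm}\label{GenSchanuel}
Let $f_1,\dots,f_a,g_1,\dots,g_b\in\Lam_+$, with $a+b\ge1$. Suppose the $p_k[f_i]$ are linearly independent over $\CC$, and the $p_k[g_j]$ are linearly independent over $\QQ$. Let $\rho$ be the rank of the module generated by all the $f_i$ and $g_j$ over the ring of linear series. Then some $a+b-\rho+1$ of the series
\[f_1,\dots,f_a,\ \exp g_1,\dots,\exp g_b\]
are $p$-independent.
\end{thm}

\begin{proof}
Put $u_j=\exp g_j$ and $K=\cl(f_1,\dots,f_a,u_1,\dots,u_b)$. The forms $df_i$ and $du_j/u_j$ have gradients $\nabla f_i$ and $\nabla g_j$. By Proposition~\ref{Grad} and the hypotheses, the $df_i$ are independent over $\CC(\Gamma)$ and the $du_j/u_j$ are independent over $\QQ(\Gamma)$. By Corollary~\ref{Bases} they span a $\DD$-subspace of $M(K)$ of dimension $a+b$. Its image under $\nabla$ has dimension $\rho$. Hence $\dim_\DD Z(K)\ge a+b-\rho$, and the result follows from Corollary~\ref{Bound}.
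\end{proof}

\begin{proof}[Proof of Theorem~\ref{Schanuel}]
Put $g_j=\Psi[f_j]$ for $1\le j\le n$, so that $\exp g_j=H[f_j]$. Since $\Psi$ is invertible, the $p_k[g_j]$ are independent over $\QQ$. Renumber so that $f_1,\dots,f_a$ is a maximal subfamily for which the $p_k[f_i]$ are independent over $\CC$. All the $\nabla f_j$ and $\nabla g_j$ then lie in the $\DD$-span of $\nabla f_1,\dots,\nabla f_a$. So Theorem~\ref{GenSchanuel} applies with $b=n$ and $\rho\le a$.
\end{proof}

\section{Proofs of Theorem~\ref{Main} and Theorem~\ref{Periodic}}

In this section $x$ and $y$ denote nonzero elements of $\Lam_+$. By Proposition~\ref{Grad}, two series are linked if and only if there are pure forms $\alpha,\beta$ belonging to them, and an element $C\in\DD$, such that $\alpha-C\beta\in Z$. Here $C\ne0$ by \eqref{NoPure}.

A \emph{tower over} $x$ is a sequence of closed fields $K_0\subset K_1\subset\dots\subset K_n$ with
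\[K_0=\cl(x),\qquad K_i=\cl(K_{i-1}\cup\{w_i\}),\qquad w_i\notin K_{i-1},\]
together with pure forms $\alpha_i$ belonging to $w_i$ and elements $\eta_i\in Z$ such that $\eta_i\equiv\alpha_i$ modulo $M(K_{i-1})$.

If $y$ is elementary over $x$, then $y$ lies in the last field of some tower over $x$. Indeed, a step of the first kind in Definition~\ref{Elem} does not enlarge the closure, and each of the other steps is a link after a possible change of signs.

Call a closed field $K$ \emph{tight} if it has finite rank and $\dim_\DD Z(K)=\rk K-1$. By Corollary~\ref{Bound} every closed field of rank one is tight.

\begin{lem}\label{Tight}
Let $K$ be tight, and let $\alpha$ be a pure form belonging to $w\notin K$. Suppose $\eta\in Z$ and $\eta\equiv\alpha$ modulo $M(K)$. Then $K'=\cl(K\cup\{w\})$ is tight, and $Z(K')=Z(K)\oplus\DD\eta$. In particular, in a tower each $K_i$ is tight and $Z(K_i)$ has basis $\eta_1,\dots,\eta_i$.
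\end{lem}

\begin{proof}
We have $\rk K'=\rk K+1$ and $\eta\in Z(K')\setminus Z(K)$. Now apply Corollary~\ref{Bound}.
\end{proof}

A tower may contain steps which have nothing to do with the series it is meant to reach. The next lemma disposes of these.

\begin{lem}\label{Contact}
Let $K$ be tight, let $y\in K$, and put $L=\cl(y)$. Suppose some $x\in K\setminus L$ is elementary over $y$. Then there are a pure form $\alpha\in M(K)\setminus M(L)$ and a form $\nu\in M(L)$ with $\alpha-\nu\in Z$.
\end{lem}

\begin{proof}
Take a tower $L=L_0\subset\dots\subset L_m$ over $y$ with $x\in L_m$, and with data $w_i,\alpha_i,\eta_i$. Put $K^{(i)}=\cl(K\cup L_i)$. Let $i\le m$ be largest such that $w_j\notin K^{(j-1)}$ for all $1\le j\le i$.

Then $\rk K^{(i)}=\rk K+i$ and $\rk L_i=1+i$. So $F(\Gamma)\,dK\cap F(\Gamma)\,dL_i$ has dimension one, and $K\cap L_i=L$. Since $x\in K\cap L_m$ and $x\notin L$, we must have $i<m$. Thus $w_{i+1}\in K^{(i)}$, and $\eta_{i+1}\in Z(K^{(i)})$.

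Repeated use of Lemma~\ref{Tight} gives $Z(K^{(i)})=Z(K)+Z(L_i)$. Therefore
\[\alpha_{i+1}=\zeta+\lambda,\qquad\text{with }\zeta\in Z(K),\ \lambda\in M(L_i).\]
Expand $\alpha_{i+1}$ in a pure basis containing bases of $M(K)$ and $M(L_i)$. This gives $\alpha_{i+1}=\alpha+\tilde\alpha$ with pure forms $\alpha\in M(K)$ and $\tilde\alpha\in M(L_i)$. The form $\nu=\alpha-\zeta=\lambda-\tilde\alpha$ lies in $M(K)\cap M(L_i)=M(L)$, and $\alpha-\nu=\zeta\in Z$. Finally $\alpha\notin M(L)$, because $\alpha_{i+1}\notin M(L_i)$.
\end{proof}

\begin{lem}\label{Descent}
Let $K_0\subset\dots\subset K_n$ be a tower over $x$, with $n\ge1$. Suppose $y\in K_n\setminus K_{n-1}$ and $x$ is elementary over $y$. Then there are nonzero pure forms $\kappa\in M(K_{n-1})$ and $\beta\in M(\cl(y))$, and an element $C\in\DD$, such that
\[\kappa+C\beta\in Z.\]
Moreover $\alpha_n-\beta$ is a pure form in $M(K_{n-1})$ of the same type as $\alpha_n$.
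\end{lem}

\begin{proof}
Write $K=K_{n-1}$ and $L=\cl(y)$. As $L$ has rank one and $y\notin K$, we have $K\cap L=\CC$. In particular $x\notin L$. Lemma~\ref{Contact}, applied to $K_n$, gives a nonzero element $\zeta=\alpha-\nu$ of $Z(K_n)$, with $\alpha$ pure and $\nu\in M(L)$. By Lemma~\ref{Tight},
\begin{equation}\label{Congr}
\zeta\equiv C\alpha_n\pmod{M(K)}\qquad\text{for some }C\in\DD.
\end{equation}

Choose a pure basis which is the disjoint union of a basis of $M(K)$, a basis of $M(L)$, and a remaining part. Write $\omega=\omega^K+\omega^L+\omega^0$ for the corresponding decomposition of $\omega\in M$. The components of a pure form are pure of the same type. Since $\zeta^K=\alpha^K$ and $\zeta^0=\alpha^0$, Eqn.~\eqref{Congr} yields
\[\zeta=\alpha^K+C(\alpha_n^L+\alpha_n^0),\qquad \alpha^0=C\alpha_n^0.\]

By \eqref{NoPure}, $\zeta$ is not pure, and so $C\ne0$. Suppose $\alpha_n^0\ne0$. The second equation then shows that $\alpha$ and $\alpha_n$ have the same type, and that $C$ is a scalar of that type. The first equation now makes $\zeta$ pure, a contradiction. Hence $\alpha_n^0=0$.

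Take $\kappa=\alpha^K$ and $\beta=\alpha_n^L$. Then $\kappa+C\beta=\zeta$ and $\alpha_n-\beta=\alpha_n^K$. We have $\beta\ne0$ because $\alpha_n\notin M(K)$, and $\kappa\ne0$ because $\nabla\kappa=-C\nabla\beta\ne0$.
\end{proof}

For uniqueness it is convenient to record a chain such as \eqref{Chain} by its closed fields $L_0,\dots,L_n$ of rank one, together with the relations
\[\eta_i=\alpha_i-C_i\beta_{i-1}\in Z\qquad(1\le i\le n).\]
Here $\alpha_i\in M(L_i)$ and $\beta_{i-1}\in M(L_{i-1})$ are nonzero pure forms. Conversely, any such data come from a chain.

Call the chain \emph{reduced} if every $\eta_i$ is nonzero, and $\alpha_i,\beta_i$ are independent over $\DD$ for $0<i<n$. A shortest chain between given ends is reduced. For if $\eta_i=0$, then $L_i=L_{i-1}$ and a link can be omitted. If $\alpha_i$ and $\beta_i$ are proportional, then two links can be combined into one.

\begin{prop}\label{Reduced}
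\leavevmode
\begin{enumerate}
\item In a reduced chain, $\cl(L_0\cup\dots\cup L_n)$ has rank $n+1$. In particular $L_n\ne L_0$ if $n\ge1$.
\item Two reduced chains with the same first field and the same last field consist of the same sequence of fields.
\end{enumerate}
\end{prop}

\begin{proof}
We prove Part (1) by induction on $n$, the case $n=0$ being clear. By induction the fields $K_i=\cl(L_0\cup\dots\cup L_i)$, $i<n$, form a tower, and the sum $M(L_0)+\dots+M(L_{n-1})$ is direct. So the forms $\beta_0,\alpha_1,\beta_1,\dots,\alpha_{n-1},\beta_{n-1}$ are part of a pure basis.

Suppose $L_n\subset K_{n-1}$. Then $\eta_n\in Z(K_{n-1})$, and Lemma~\ref{Tight} gives
\[\alpha_n=C_n\beta_{n-1}+\sum_{i=1}^{n-1}D_i(\alpha_i-C_i\beta_{i-1}),\qquad D_i\in\DD.\]
Thus $C_n\beta_{n-1}$ is one term in the expansion of $\alpha_n$ in a pure basis. It is therefore pure of the same type as $\alpha_n$. So $\eta_n$ is a nonzero pure form, contradicting \eqref{NoPure}. Hence $L_n\not\subset K_{n-1}$, and the rank increases by one.

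For Part (2), let the chains have lengths $n$ and $m$, and mark the data of the second with a tilde. By Part (1), if one length is zero then so is the other. Assume $n,m\ge1$.

Going out along the first chain and back along the second gives a chain with equal ends. By Part (1) it is not reduced, so $\alpha_n$ and $\tilde\alpha_m$ are proportional. Consequently $\eta=\tilde\beta_{m-1}-C\beta_{n-1}$ lies in $Z$ for some $C\in\DD$. If $\eta\ne0$, then
\[L_0,\dots,L_{n-1},\tilde L_{m-1},\dots,\tilde L_0\]
is a reduced chain of positive length with equal ends, which is impossible. So $\eta=0$ and $L_{n-1}=\tilde L_{m-1}$. The result follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
By \eqref{Transport} and its converse, $f^{\langle-1\rangle}$ is elementary if and only if $p_1$ is elementary over $f$. So for the first assertion it suffices to prove that $x$ and $y$ are elementary over each other if and only if they are joined by a chain.

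Series related by $\approx$ or by $\sim$ are elementary over each other, and the relation of being elementary is transitive. This gives one direction.

Conversely, suppose $x$ is elementary over $y$, and $y$ lies in the last field of a tower $K_0\subset\dots\subset K_n$ over $x$. We construct a chain by induction on $n$. If $n=0$, then $x\approx y$. If $y\in K_{n-1}$, the induction hypothesis applies.

Otherwise take $\kappa$ and $\beta$ as in Lemma~\ref{Descent}. They belong to series $z\in K_{n-1}$ and $v\in\cl(y)$, so $z\sim v\approx y$. Then $y$ is elementary over $z$, and hence so is $x$. By induction a chain joins $x$ to $z$, and we append $z\sim v\approx y$ to it.

The assertions about a shortest chain follow from Proposition~\ref{Reduced}.
\end{proof}

Theorem~\ref{Main} leads to a simple test for invertibility in closed form.

\begin{prop}\label{Test}
Let $f\in\Lam_+$ be elementary and have a plethystic inverse. Suppose $\nabla f=\nabla\nu$ for some $\nu\in M(\cl(p_1))$. Then $f^{\langle-1\rangle}$ is elementary if and only if $\nu$ is a $\DD$-multiple of a pure form.
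\end{prop}

\begin{proof}
If $\nu$ is such a multiple, then $f\sim g$ for some $g\approx p_1$, and Theorem~\ref{Main} applies.

Conversely, take a reduced chain from $L_0=\cl(p_1)$ to $L_n=\cl(f)$. By Proposition~\ref{Reduced} and Lemma~\ref{Tight}, we can write
\[df-\nu=\sum_{i=1}^nD_i(\alpha_i-C_i\beta_{i-1})\quad\text{in }M(L_0)\oplus\dots\oplus M(L_n).\]
If $n=0$, then $\nu=df$. If $n=1$, then $\nu=D_1C_1\beta_0$. If $n\ge2$, the component $D_i\alpha_i-D_{i+1}C_{i+1}\beta_i$ vanishes for $0<i<n$. This forces every $D_i$ to be zero, and hence $df=0$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Periodic}]
Let $\xi$ and $\zeta$ range over the $m$th roots of unity. Write $w(n)=\sum_\xi c_\xi\xi^n$, where $c_\xi=\frac1m\sum_{n=1}^mw(n)\xi^{-n}$. By \eqref{HLie},
\[\sum_{n\ge1}w(n)Lie_n=-\sum_\zeta B_\zeta[\log(1-\zeta p_1)],\quad\text{where }
B_\zeta=\sum_{k\ge1}\frac{\mu(k)}{k}\Bigl(\sum_{\xi^k=\zeta}c_\xi\Bigr)p_k.\]
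The series $1-\zeta p_k$ are multiplicatively independent, so the forms $d(1-\zeta p_1)/(1-\zeta p_1)$ are part of a pure basis. By Proposition~\ref{Test}, the inverse is elementary if and only if the $B_\zeta$ span a line over $\QQ(\Gamma)$.

Fix $\zeta_0$ with $\tau=c_{\zeta_0}\ne0$. For $u$ prime to $m$, let $\sigma_u$ be the automorphism $\xi\mapsto\xi^u$ of the $m$th cyclotomic field.

Suppose the $B_\zeta$ span a line. The coefficient of $p_1$ in $B_\zeta$ is $c_\zeta$. So $B_\zeta/B_{\zeta_0}\in\QQ(\Gamma)$ is a linear series with rational coefficients, the first of which is $c_\zeta/\tau$. Applying $\sigma_u$ to $w(n)/\tau=\sum_\xi(c_\xi/\tau)\xi^n$ gives
\[w(un)=\frac{\tau}{\sigma_u\tau}\,w(n).\]
Putting $n=1$ identifies the factor as $w(u)$.

Conversely, suppose $w(un)=w(u)w(n)$ whenever $u$ is prime to $m$. The restriction of $w$ to the units modulo $m$ is then a character $\chi$ with values $\pm1$. Hence $\sigma_uc_\xi=c_{\xi^u}=\chi(u)c_\xi$, and each $c_\xi/\tau$ is rational. Write a squarefree $k$ as $ju$, with $j\mid m$ and $u$ prime to $m$. Then $\sum_{\xi^k=\zeta}c_\xi=\chi(u)\sum_{\xi^j=\zeta}c_\xi$, and therefore
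\[B_\zeta=\Bigl(\tau\sum_{(u,m)=1}\frac{\mu(u)\chi(u)}{u}\psi_u\Bigr)\cdot
\Bigl(\sum_{j\mid m}\frac{\mu(j)}{j}\sum_{\xi^j=\zeta}\frac{c_\xi}{\tau}\,\psi_j\Bigr).\]
The first factor does not depend on $\zeta$, and the second lies in $\QQ[\Gamma]$.
\end{proof}

\begin{cor}
Let $S$ be a set of positive integers of period $m$, with $1\in S$. Then $\sum_{n\in S}Lie_n$ has an elementary plethystic inverse if and only if membership of $n$ in $S$ depends only on $\gcd(n,m)$.
\end{cor}

\begin{proof}
For the indicator function of $S$, the condition of Theorem~\ref{Periodic} says that $S$ is stable under multiplication by the units modulo $m$.
\end{proof}

\begin{remark}
The nontrivial character $\chi$ modulo $3$ gives a companion to the formulas of \cite{Su1}. The series
\[Lie_1-Lie_2+Lie_4-Lie_5+\cdots\qquad\text{and}\qquad
\frac{h_1-h_2+h_4-h_5+\cdots}{1-h_1+h_3-h_4+\cdots}\]
are plethystic inverses. Indeed, since $\chi$ is completely multiplicative, \eqref{HLie} shows that the inverse $g$ of the first series satisfies $\sum_j\chi(j)g^j/j=\sum_k\chi(k)p_k/k$. Let $\xi=e^{2\pi i/3}$ and $H(t)=\sum t^nh_n$. Multiplying by $\xi-\bar\xi$ and exponentiating gives
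\[\frac{1-\bar\xi g}{1-\xi g}=\frac{H(\xi)}{H(\bar\xi)},\]
and it remains to solve for $g$.
\end{remark}

The existence of a closed form depends on the representations, and not only on their dimensions. The next series is obtained from $Lie$ by replacing the sign representation of $S_2$ with the trivial one.

\begin{cor}\label{Twist}
The plethystic inverse of $Lie_1+h_2+Lie_3+Lie_4+\cdots$ is not elementary.
\end{cor}

\begin{proof}
The series equals $Lie+p_2$. Apply Proposition~\ref{Test} with
\[\nu=\psi_2\,dp_1-\Psi^{-1}\,\frac{d(1-p_1)}{1-p_1}.\]
This form has nonzero components of both types, so it is not a multiple of a pure form.
\end{proof}

Finally we treat the series built algebraically from $p_1$ and $H$.

\begin{cor}\label{Trees}
Let $f\in\Lam_+$ be $p$-algebraic over $p_1$ and $H$, and have a plethystic inverse. Then $f^{\langle-1\rangle}$ is elementary if and only if $f\approx p_1$ or $f\approx H-1$.
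\end{cor}

\begin{proof}
Since $p_1\sim 1-H$, the condition is sufficient by Theorem~\ref{Main}.

By Theorem~\ref{Schanuel}, the fields $K_0=\cl(p_1)$ and $K_1=\cl(p_1,H)$ form a tower, with $\alpha_1=dH/H$ and $\eta_1=\alpha_1-\Psi\,dp_1$. Suppose $f^{\langle-1\rangle}$ is elementary and $f\notin K_0$. Lemma~\ref{Descent} gives an element $\kappa+C\beta$ of $Z(K_1)=\DD\eta_1$, with $C\ne0$ and $\alpha_1-\beta\in P^\times(K_0)$. Reducing modulo $M(K_0)$ shows that this element is $C\eta_1$. Hence
\[\kappa=C(\alpha_1-\beta)-C\Psi\,dp_1.\]
Since $\kappa$ is pure, we must have $\beta=\alpha_1$. Thus $H\in\cl(f)$, and $f\approx H-1$.
\end{proof}

For example, $\sum h_{2n+1}=\frac12(H-p_2[H]/H)$ is $p$-algebraic over $H$. So its inverse, which describes the homology of the posets of partitions into odd blocks \cite{CHR}, is elementary. On the other hand, the inverse of $p_1/H$, which is the characteristic of the action of the symmetric groups on rooted trees, is not elementary.

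\begin{remark}
Like Ritt's theorem, Theorem~\ref{Main} accepts algebraic relations as building blocks and does not decompose them further. It concerns the existence and shape of closed forms, and gives no information about Schur expansions.
\end{remark}

\end{document}
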